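\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\title[]{Classes whose potentials separate points are big}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Bott-Chern $(1,1)$-class on a compact complex manifold is big if and only if the differences of its potentials separate points. This gives criteria for the manifold to be in the Fujiki class $\mathcal C$ or to be K\"ahler. We also obtain a converse to Josefson's theorem.
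\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2020}: 32U40, 32J27, 32W20.

\section{Introduction}

Josefson \cite{Josefson} showed that a locally pluripolar subset of $\C^k$ lies in the polar set of one p.s.h. function. Dinh-Sibony \cite{DS}, Guedj-Zeriahi \cite{GZ} and Berman-Boucksom-Witt Nystr\"om \cite{BBW} obtained compact versions in which the function is a potential of a closed positive current in a K\"ahler or big class. Vu \cite{Vu} then proved that on any compact complex manifold, each locally pluripolar set lies in the polar set of a quasi-p.s.h. function. In his theorem the reference form is not closed. We study here what is forced on the manifold when the poles can be produced by closed currents.

Let $X$ be a compact connected complex manifold of dimension $k$ with a Hermitian metric $\omega$. Let $\theta$ be a smooth closed real $(1,1)$-form and $\alpha$ its Bott-Chern class. A quasi-p.s.h. function $u\not\equiv-\infty$ is \emph{$\theta$-p.s.h.} if $\theta_u:=\theta+\ddc u\ge 0$. The class $\alpha$ is \emph{big} if $\theta_u\ge\delta\omega$ for some such $u$ and some $\delta>0$. By Demailly-P\u{a}un \cite{DP}, $X$ has a big class exactly when it is in the Fujiki class $\mathcal C$, that is, bimeromorphic to a K\"ahler manifold.

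We say that $\theta$ \emph{separates} two points $a,b$ if there are $\theta$-p.s.h. functions $p,q$ and numbers $c<c'$ such that
$$p-q\le c \ \text{ a.e. near } a, \qquad p-q\ge c' \ \text{ a.e. near } b.$$
No regularity is required of $p$ and $q$, and both may have poles at $a$ and $b$. Here is our main result.

\begin{theorem}\label{th_sep}
The following properties are equivalent.
\begin{enumerate}
\item[(a)] The class $\alpha$ is big.
\item[(b)] Every quasi-p.s.h. function is almost everywhere a positive multiple of a difference of two $\theta$-p.s.h. functions.
\item[(c)] For every $a\in X$, some difference of two $\theta$-p.s.h. functions tends to $-\infty$ at $a$ and is bounded from below outside each neighborhood of $a$, after discarding a set of measure zero.
\item[(d)] The form $\theta$ separates any two distinct points.
\item[(e)] For every $a\in X$, the set of points which $\theta$ does not separate from $a$ is totally disconnected.
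\end{enumerate}
Moreover, $X$ is in the class $\mathcal C$ if and only if any two distinct points are separated by some closed form, which may depend on the points.
\end{theorem}

Call $a$ an \emph{isolated pole} of $u$ if $u(a)=-\infty$ and $u$ is locally bounded on a punctured neighborhood of $a$.

\begin{corollary}\label{cor_kahler}
The class $\alpha$ contains a K\"ahler form if and only if every point of $X$ is an isolated pole of some $\theta$-p.s.h. function.
\end{corollary}

These statements are transcendental counterparts of the fact that a compact manifold with a finite map to a projective space is projective. The closest earlier criteria, due to Chiose \cite{Chiose}, Guedj-Lu \cite{GL} and Boucksom-Guedj-Lu \cite{BGL}, deduce bigness from the positivity of a volume. They require at least the \emph{bounded mass property}, which says that $\int_X(\omega+\ddc\varphi)^k$ is bounded over all smooth $\omega$-p.s.h. functions $\varphi$. Xia-Zhang \cite{XZ} recently showed that this property can fail. Theorem \ref{th_sep} assumes nothing on $X$, and its proof involves no Monge-Amp\`ere equation.

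Our second result is a converse to Josefson's theorem. A set is \emph{$\theta$-polar} if some $\theta$-p.s.h. function equals $-\infty$ on it. We write $\langle\theta_u^l\rangle$ for the non-pluripolar product. A \emph{coordinate $l$-plane} in a coordinate ball is a set obtained by fixing $k-l$ of the coordinates.

\begin{theorem}\label{th_conv}
Suppose that $\theta$-p.s.h. functions exist. Let $\B$ be a coordinate ball and $0\le l<k$. If $\langle\theta_u^{l+1}\rangle=0$ on $\B$ for every $\theta$-p.s.h. function $u$, then there are a compact subset $H$ of a coordinate $l$-plane in $\B$ and a constant $C$ such that
\begin{equation}\label{ine_BW}
\sup_X u\le \sup_H u+C
\end{equation}
for every $\theta$-p.s.h. function $u$. In particular, the locally pluripolar set $H$ is not $\theta$-polar.
\end{theorem}

\begin{corollary}\label{cor_jos}
If every locally pluripolar set is $\theta$-polar, then $\langle\theta_u^k\rangle\ne0$ for some $\theta$-p.s.h. function $u$. If $X$ has the bounded mass property, for example if $X$ is K\"ahler, then every locally pluripolar set is $\theta$-polar if and only if $\alpha$ is big.
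\end{corollary}

So on a K\"ahler manifold, the big classes are the only ones in which Josefson's theorem holds.

These results fall short of the main conjectures in this direction. Boucksom \cite{Boucksom} and Demailly-P\u{a}un \cite{DP} predict that positive volume alone implies bigness on every compact complex manifold. We prove neither conjecture, and we have not been able to remove the bounded mass property from the second assertion of Corollary \ref{cor_jos}. Theorem \ref{th_sep} only shows that both conjectures amount to a separation of points.

For Theorem \ref{th_sep}, we combine the lattice proof of the Stone-Weierstrass theorem with the bound of $df\wedge\dc f$ by $\ddc(f^2)$, a device going back to Bedford-Taylor \cite{BT82}. The differences that we use are the d.s.h. functions of Dinh-Sibony \cite{DS}. For Theorem \ref{th_conv}, we show that all such differences are constant along a fixed positive current, and then slice that current.

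\section{Proof of Theorem \ref{th_sep}}

Throughout this section we assume that $\theta$-p.s.h. functions exist, as each of (a)--(e) implies. Let $\D(\theta)$ be the set of bounded measurable functions which agree almost everywhere with $N(p-q)$ for some $N>0$ and some $\theta$-p.s.h. functions $p,q$. Equalities and inequalities involving such functions are understood almost everywhere.

\begin{lemma}\label{le_lattice}
The set $\D(\theta)$ is a real vector space which contains the constants and is stable under $\max$ and $\min$. If $\theta$ separates $a$ and $b$, then there is $f\in\D(\theta)$ such that $0\le f\le1$, $f=0$ near $a$ and $f=1$ near $b$.
\end{lemma}

\begin{proof}
A constant $c$ equals $(p+c)-p$, and exchanging $p$ and $q$ changes the sign. Convex combinations of $\theta$-p.s.h. functions are $\theta$-p.s.h., and
$$N(p-q)+N'(p'-q')=(N+N')\Big(\frac{Np+N'p'}{N+N'}-\frac{Nq+N'q'}{N+N'}\Big).$$
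Thus $\D(\theta)$ is a vector space. It is a lattice because $\max\{p-q,0\}=\max\{p,q\}-q$. With $p,q,c,c'$ as in the definition of separation, the function
$$f:=\frac{\max\{p-c,q\}-\max\{p-c',q\}}{c'-c}$$
has the last property.
\end{proof}

The next lemma makes separation a local matter.

\begin{lemma}\label{le_local}
Let $W$ be an open neighborhood of $a$. If $\theta$ separates $a$ from every point of $\partial W$, then it separates $a$ from every point of $X\setminus\overline W$.
\end{lemma}

\begin{proof}
We may assume $\overline W\neq X$, so that $\partial W$ is compact and nonempty. A maximum of finitely many functions given by Lemma \ref{le_lattice} is a function $f=N(p-q)$ equal to $0$ near $a$ and to $1$ near $\partial W$. Two quasi-p.s.h. functions which agree almost everywhere on an open set agree everywhere on it. Hence $p=q+1/N$ near $\partial W$.

Put $\tilde p:=p$ on $W$ and $\tilde p:=q+1/N$ elsewhere. This function is $\theta$-p.s.h., and $N(\tilde p-q)$ equals $0$ near $a$ and $1$ outside $W$.
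\end{proof}

\begin{lemma}\label{le_stone}
If $\theta$ separates any two distinct points, then every continuous real function on $X$ is a limit in $L^\infty$ of elements of $\D(\theta)$. If any two distinct points are separated by some closed form, the same holds with $\D(\theta)$ replaced by the union of these spaces over all closed forms.
\end{lemma}

\begin{proof}
Let $K_0,K_1$ be disjoint nonempty compact sets. For $a\in K_0$, a finite maximum of functions given by Lemma \ref{le_lattice} equals $0$ near $a$ and $1$ near $K_1$. A finite minimum of these maxima is an element of $\D(\theta)$ with values in $[0,1]$ which equals $0$ on $K_0$ and $1$ on $K_1$. If one of the two sets is empty, a constant has this property.

Let $g$ be continuous. We can assume $0\le g\le 1$. Given an integer $M\ge1$, choose $f_j$ as above for
$$K_0=\{g\le (j-1)/M\},\qquad K_1=\{g\ge j/M\},\qquad 1\le j\le M.$$
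Then $|g-M^{-1}\sum_j f_j|\le 1/M$.

For the second assertion, note that $\D(\theta)\subset\D(\theta+\theta')$ as soon as there is a $\theta'$-p.s.h. function, since we can add it to both $p$ and $q$. So the union of the spaces $\D(\theta)$ is again a vector lattice, and the same argument applies to it.
\end{proof}

We now pass from uniform approximation to strict positivity. Choose smooth real functions $g_1,\dots,g_r$ on $X$ and a constant $A>0$ such that
\begin{equation}\label{ine_g}
\sum_{j=1}^r dg_j\wedge\dc g_j\ge\omega,\qquad -A\omega\le\ddc g_j\le A\omega .
\end{equation}
Large multiples of the components of a smooth embedding of $X$ in $\R^r$ will do. Put $\epsilon:=1/(8rA)$. This number does not depend on $\theta$.

\begin{proposition}\label{pro_key}
Suppose that there are $f_1,\dots,f_r\in\D(\theta)$ with $|f_j-g_j|\le\epsilon$. Then $\theta_u\ge\delta\omega$ for some $\theta$-p.s.h. function $u$ and some $\delta>0$. If each $f_j$ is a multiple of a difference of bounded $\theta$-p.s.h. functions, then $u$ can be chosen bounded.
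\end{proposition}

\begin{proof}
Write $f_j=N_j(p_j-q_j)$ and put
$$T:=\sum_j N_j(\theta_{p_j}+\theta_{q_j}),\qquad h:=\sum_j\big((f_j-g_j)^2+f_j^2\big),\qquad C:=\sum_j\big(4\epsilon+2\|f_j\|_{L^\infty}\big).$$
The current $T$ is closed and positive, and $-T\le\ddc f_j\le T$. We claim that
\begin{equation}\label{ine_key}
CT+\ddc h\ge\omega/2 .
\end{equation}

This inequality is local. In a chart, let $\tilde f_j$ and $\tilde T$ be the convolutions of $f_j$ and $T$ with the same nonnegative smoothing kernel. If its support is small enough, then on a smaller chart we have
$$-\tilde T\le\ddc\tilde f_j\le\tilde T,\qquad |\tilde f_j-g_j|\le2\epsilon,\qquad |\tilde f_j|\le\|f_j\|_{L^\infty}.$$
Therefore
\begin{align*}
\ddc(\tilde f_j-g_j)^2&\ge 2\,d(\tilde f_j-g_j)\wedge\dc(\tilde f_j-g_j)-4\epsilon(\tilde T+A\omega),\\
\ddc\tilde f_j^2&\ge 2\,d\tilde f_j\wedge\dc\tilde f_j-2\|f_j\|_{L^\infty}\tilde T .
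\end{align*}
Since $g_j=\tilde f_j-(\tilde f_j-g_j)$, the sum of the two gradient terms is at least $dg_j\wedge\dc g_j$. Summing over $j$ and using (\ref{ine_g}), we get
$$C\tilde T+\ddc\sum_j\big((\tilde f_j-g_j)^2+\tilde f_j^2\big)\ge(1-4\epsilon rA)\,\omega=\omega/2 .$$
As the kernel shrinks, the $\tilde f_j$ stay bounded and converge to $f_j$ in $L^1_{loc}$, while $\tilde T\to T$ weakly. This proves (\ref{ine_key}).

Put $N:=\sum_jN_j$. The left-hand side of (\ref{ine_key}) equals $2NC(\theta+\ddc u)$, where
$$u:=\frac1{2N}\sum_jN_j(p_j+q_j)+\frac{h}{2NC}.$$
So $u$ agrees almost everywhere with a $\theta$-p.s.h. function satisfying $\theta_u\ge\omega/(4NC)$. As $h$ is bounded, $u$ is bounded whenever the $p_j$ and $q_j$ are.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th_sep}]
Assume (a), say $\theta_u\ge\delta\omega$. If $\varphi$ is quasi-p.s.h., then $u+s\varphi$ is $\theta$-p.s.h. for small $s>0$, which gives (b). Applying (b) to a quasi-p.s.h. function with a logarithmic pole at $a$ and smooth elsewhere gives (c). It is clear that (c) implies (d) and that (d) implies (e).

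Assume (e). The set $R_a$ of points not separated from $a$ is compact and contains $a$. Let $b\ne a$. Since $R_a$ is totally disconnected, it is the disjoint union of two compact sets $R'$ and $R''$ with $a\in R'$ and $b\notin R'$. Choose an open set $W\supset R'$ whose closure avoids $R''\cup\{b\}$. Then $\partial W\cap R_a=\varnothing$, so $a$ and $b$ are separated by Lemma \ref{le_local}. Thus (d) holds, and (a) follows from Lemma \ref{le_stone} and Proposition \ref{pro_key}.

If $X$ is in the class $\mathcal C$, it has a big class by \cite{DP}, and any form in this class separates points. Conversely, suppose that any two distinct points are separated by some closed form. The second part of Lemma \ref{le_stone} provides $f_1,\dots,f_r$ with $|f_j-g_j|\le\epsilon$. They all belong to $\D(\theta')$, where $\theta'$ is the sum of the finitely many closed forms involved. The class of $\theta'$ is big by Proposition \ref{pro_key}, so $X$ is in the class $\mathcal C$ by \cite{DP}.
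\end{proof}

We shall use twice the envelope
$$V:=\sup\{u: u \text{ is $\theta$-p.s.h. and } u\le0\}.$$
It is $\theta$-p.s.h. and satisfies $u\le V+\sup_Xu$ for every $\theta$-p.s.h. function $u$.

\begin{proof}[Proof of Corollary \ref{cor_kahler}]
If $\alpha$ contains a K\"ahler form, we can add to its potential a small multiple of a function with one logarithmic pole.

Conversely, for each $a$ let $u_a$ be $\theta$-p.s.h. with an isolated pole at $a$. Choose a small ball $W$ around $a$ such that $\theta=\ddc\rho$ near $\overline W$, with $\rho$ smooth, and $u_a$ is bounded near $\partial W$. For $t$ large, the function equal to $\max\{u_a,-\rho-t\}$ on $W$ and to $u_a$ elsewhere is $\theta$-p.s.h. and bounded near $a$. Hence $V$ is bounded near every point, and so on $X$.

For $s$ large, $\max\{u_a,V-s\}-V$ equals $-s$ near $a$ and is at least $1-s$ near $\partial W$. The ball $W$ can be taken arbitrarily small, so Lemma \ref{le_local} separates $a$ from every other point. All the operations in Lemmas \ref{le_lattice}--\ref{le_stone} preserve the boundedness of $p$ and $q$. Proposition \ref{pro_key} therefore gives a bounded $u$ with $\theta_u\ge\delta\omega$.

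By Demailly's regularization theorem \cite{Demailly}, a closed current which dominates $\delta\omega$ and has zero Lelong numbers is cohomologous to a smooth form dominating $\delta\omega/2$. This is the required K\"ahler form.
\end{proof}

\section{Proof of Theorem \ref{th_conv}}

We begin with the local facts that we need from Bedford-Taylor \cite{BT82,BT87}. Wedge products of currents $\ddc f$ and $df\wedge\dc g$ are defined when the functions involved are differences of bounded p.s.h. functions. They obey the Leibniz rule and the Cauchy-Schwarz inequality, and put no mass on pluripolar sets. They are also local in the plurifine topology, which is the coarsest topology making p.s.h. functions continuous.

If $v$ is a local potential of $\theta_u$, then $\langle\theta_u^l\rangle$ is the increasing limit as $t\to\infty$ of
$$\mathbf 1_{\{v>-t\}}\big(\ddc\max\{v,-t\}\big)^l,$$
see \cite{BEGZ}. We do not need this limit to have finite mass: $\langle\theta_u^l\rangle=0$ just means that all these currents vanish. For $l=0$ the product is never zero.

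From now on we assume the hypothesis of Theorem \ref{th_conv}. After shrinking $\B$, we have $\theta=\ddc\rho$ with $\rho$ smooth near $\overline\B$. Let $d$ be the largest integer in $[0,l]$ such that $\langle\theta_{u_0}^d\rangle\ne0$ on $\B$ for some $\theta$-p.s.h. function $u_0$. Then
\begin{equation}\label{eq_max}
\langle\theta_u^{d+1}\rangle=0\ \text{ on $\B$ for every $\theta$-p.s.h. function } u.
\end{equation}
The sets $\{u_0>V-s\}$ increase to $\{u_0>-\infty\}$ as $s\to\infty$. By plurifine locality, we can replace $u_0$ by $\max\{u_0,V-s\}$ with $s$ large. Every $\theta$-p.s.h. function is then at most $u_0$ plus a constant. For $t>0$, put
$$v:=\max\{u_0+\rho,-t\},\qquad G:=\{v>-t\},\qquad S:=(\ddc v)^d$$
on $\B$. Fix $t$ and a smooth function $\zeta\ge0$ with compact support in $\B$ such that
$$hS\ne0,\qquad\text{where }\ h:=\zeta\,(v+t)^2 .$$

Given a $\theta$-p.s.h. function $w\le u_0$ and an integer $N\ge1$, define on $\B$
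$$\chi_N:=\max\Big\{1+\frac{w+\rho-v}{N},\,0\Big\}.$$
We have $0\le\chi_N\le1$, and $\chi_N\to1$ outside $\{w=-\infty\}$ as $N\to\infty$. The following lemma says that $\chi_N$ is constant along $S$.

\begin{lemma}\label{le_const}
The function $\chi_N$ is a difference of bounded p.s.h. functions, and
$$\ddc(h\chi_N)\wedge S=\chi_N\,\ddc h\wedge S .$$
\end{lemma}

\begin{proof}
For $s\le 0$, put $\kappa_1(s):=\max\{1+s/N,0\}$ and $\kappa_2:=\kappa_1^2/2$. Both are convex with slopes in $[0,1]$, and we extend them to $\R$ keeping these properties. Then $(x,y)\mapsto x+\kappa_i(y-x)$ is convex and nondecreasing in each variable, and it commutes with adding the same number to $x$ and $y$. Consequently,
$$u_i:=u_0+\kappa_i(w-u_0)$$
is $\theta$-p.s.h. on $X$ for $i=1,2$, with value $-\infty$ at the poles of $u_0$. For the same reason,
$$v_1:=v+\chi_N,\qquad v_2:=v+\chi_N^2/2$$
are bounded p.s.h. functions on $\B$. Put also $v_0:=v$.

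On the plurifine open set $G$, we have $v_i=u_i+\rho$ for $i=0,1,2$. Applying (\ref{eq_max}) to $(u_0+u_i)/2$, we get $(\ddc v+\ddc v_i)^{d+1}=0$ on $G$. Each term in the expansion of this power is positive, so $\ddc v_i\wedge S=0$ on $G$. Taking differences gives
$$\ddc\chi_N\wedge S=0,\qquad \ddc(\chi_N^2)\wedge S=0\qquad\text{on } G,$$
and hence $d\chi_N\wedge\dc\chi_N\wedge S=0$ on $G$.

Now expand $\ddc(h\chi_N)\wedge S$ by the Leibniz rule. The term $h\,\ddc\chi_N\wedge S$ is zero because $h=0$ outside $G$. Since
$$dh=(v+t)\big((v+t)\,d\zeta+2\zeta\,dv\big),$$
the two mixed terms are also carried by $G$. They vanish there by the Cauchy-Schwarz inequality. Only $\chi_N\ddc h\wedge S$ remains.
\end{proof}

\begin{proposition}\label{pro_slice}
There are a projection $\pi:\B\to\C^{k-l}$ onto $k-l$ of the coordinates and a set of positive measure of points $a\in\C^{k-l}$ for which $H_a:=\pi^{-1}(a)\cap\supp\zeta$ is not $\theta$-polar.
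\end{proposition}

\begin{proof}
Put $m:=k-l\ge1$. Let $\beta$ and $\beta'$ be the Euclidean K\"ahler forms of $\C^k$ and $\C^m$. The current $R:=S\wedge\beta^{l-d}$ is closed and positive of bidimension $(m,m)$, and $hR\wedge\beta^m\ne0$. The form $\beta^m$ is the sum of the forms $\pi^*\beta'^m$ over all coordinate projections $\pi$. So we can choose $\pi$ such that
$$\nu:=\pi_*\big(hR\wedge\pi^*\beta'^m\big)$$
is a nonzero positive measure with compact support in $\C^m$.

Define the Laplacian by $\ddc\phi\wedge\beta'^{m-1}=(\Delta\phi)\beta'^m$, and let $\Gamma$ be its usual fundamental solution, which is subharmonic. Consider the signed measure
$$\tau:=\ddc h\wedge R\wedge\pi^*\beta'^{m-1}.$$
It has compact support and puts no mass on pluripolar sets. Integration by parts gives $\Delta\nu=\pi_*\tau$. As $\nu$ has compact support, $\nu=\Gamma*\Delta\nu$. Thus $\nu$ has the density
$$F(a):=\int\Gamma\big(a-\pi(z)\big)\,d\tau(z)$$
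with respect to Lebesgue measure. The points $a$ such that
\begin{equation}\label{eq_good}
\int\big|\Gamma\big(a-\pi(z)\big)\big|\,d|\tau|(z)<\infty\qquad\text{and}\qquad F(a)>0
\end{equation}
form a set of positive measure. Fix one of them. No function $w$ has been involved in this choice.

Suppose that a $\theta$-p.s.h. function $w$ equals $-\infty$ on $H_a$. After subtracting a constant, $w\le u_0$. Let $\chi_N$ be the associated functions and put
$$\nu_N:=\pi_*\big(\chi_NhR\wedge\pi^*\beta'^m\big).$$
Lemma \ref{le_const} gives $\Delta\nu_N=\pi_*(\chi_N\tau)$. So $\nu_N$ has the density
$$F_N(b):=\int\Gamma\big(b-\pi(z)\big)\,\chi_N(z)\,d\tau(z).$$
The means of a subharmonic function over shrinking balls decrease to its value at the center. By (\ref{eq_good}) and dominated convergence, $F_N(a)$ is therefore the limit of the means of $F_N$ over small balls centered at $a$.

Since $w$ is upper semicontinuous and $\supp\zeta$ is compact, there is a neighborhood $U_N$ of $a$ such that $w+\rho<-t-N$ on $\pi^{-1}(U_N)\cap\supp\zeta$. On this set $\chi_N=0$, because $v\ge-t$. It follows that $\nu_N=0$ on $U_N$, whence $F_N(a)=0$.

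On the other hand, $\chi_N\to1$ outside the pluripolar set $\{w=-\infty\}$, so $|\tau|$-almost everywhere. Using (\ref{eq_good}) and dominated convergence once more, we get $F_N(a)\to F(a)>0$. This contradiction shows that $H_a$ is not $\theta$-polar.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th_conv}]
Let $H:=H_a$ be given by Proposition \ref{pro_slice}. If (\ref{ine_BW}) fails for every $C$, there are $\theta$-p.s.h. functions $w_j$ with $\sup_Xw_j=0$ and $\sup_Hw_j\le-2^j$. Such normalized functions are bounded in $L^1(X)$, see \cite{Vu}. As in the characterization of polar sets by the Alexander capacity in \cite{DS,GZ,Vu}, the sum $\sum_{j\ge1}2^{-j}w_j$ is then $\theta$-p.s.h. and equals $-\infty$ on $H$. This contradicts the choice of $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_jos}]
The first assertion is Theorem \ref{th_conv} with $l=k-1$.

Suppose in addition that $X$ has the bounded mass property. By \cite[Cor. 3.23]{BGL}, such a manifold is in the class $\mathcal C$ as soon as it carries a closed positive $(1,1)$-current with nonzero top non-pluripolar power. So there is a modification $\mu:X'\to X$ with $X'$ K\"ahler, and $\langle(\mu^*\theta_u)^k\rangle\ne0$. On a compact K\"ahler manifold, the class of a current with this property is big \cite[Prop. 1.22]{BEGZ}. Pushing forward a K\"ahler current in $\mu^*\alpha$ shows that $\alpha$ is big.

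Conversely, assume $\theta_u\ge\delta\omega$ and let $A$ be locally pluripolar. By \cite[Th. 1.1]{Vu}, some quasi-p.s.h. function $\varphi$ equals $-\infty$ on $A$. For small $s>0$, the function $u+s\varphi$ is $\theta$-p.s.h. and equals $-\infty$ on $A$.
\end{proof}

\end{document}
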